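\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Srad}{S^{\mathrm{rad}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title[Sharp endpoint estimates for Riesz potentials]
{Sharp Constants in Endpoint Estimates for Riesz Potentials of Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine optimal constants in three $L^1$ estimates for Riesz potentials of gradients. For the endpoint Stein--Weiss inequality
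$\int |x|^{-b}|I_{b-a}\nabla f|\le S\int |x|^{-a}|\nabla f|$
in dimension $n\ge5$, we find the optimal constant and all smooth compactly supported extremizers when $a+b\le n-5$, and we show that radial functions are not optimal when $a+b>n-2$. In the Hardy case $a=0$, the transition is located up to an error $O(n^{-1}\log n)$. We also find the optimal constant in the endpoint Hardy--Littlewood--Sobolev inequality of Schikorra, Spector and Van Schaftingen for orders between $2$ and $n/2$. Finally, for all $n\ge2$ and $0<\alpha<1$, we prove the sharp bound for the Riesz fractional gradient by the Gagliardo seminorm. It is a non-asymptotic form of the Bourgain--Brezis--Mironescu formula, with equality exactly for radially monotone functions. Together with a recent theorem of Frank et al., it shows that balls uniquely maximize the distributional fractional perimeter at fixed perimeter.
\end{abstract}

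\maketitle

\section{Introduction and main results}

The formula of Bourgain, Brezis and Mironescu \cite{BBM} recovers the total variation of a function from its fractional energies. In terms of the nonlinear operator
\[
\cD^\alpha f(x)=\int_{\R^n}\frac{|f(x+h)-f(x)|}{|h|^{n+\alpha}}\,dh,
\qquad 0<\alpha<1,
\]
considered by Spector \cite{SpectorNon}, it states that, for $f\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:BBM}
\lim_{\alpha\to1^-}(1-\alpha)\|\cD^\alpha f\|_{L^1}=K_n\|\nabla f\|_{L^1},
\qquad
K_n=\int_{\Sp}|\omega_1|\,d\sigma(\omega)=\frac{2\pi^{(n-1)/2}}{\Gamma(\frac{n+1}2)}.
\end{equation}
Pointwise counterparts involve the Riesz potentials
\begin{equation}\label{eq:Riesz}
I_\beta g=(-\Delta)^{-\beta/2}g
=\frac1{\Gamma(\beta/2)}\int_0^\infty t^{\beta/2-1}e^{t\Delta}g\,dt,
\qquad 0<\beta<n.
\end{equation}
Hoang, Moen and P\'erez \cite{HMP} bounded $(1-\alpha)I_\alpha(\cD^\alpha f)$ by a multiple of $I_1(|\nabla f|)$, and Claros and P\'erez \cite{CP} computed its limit as $\alpha\to1^-$. Jleli and Samet \cite{JS} found the optimal multiple for $n\ge3$ and showed that radially monotone functions attain it.

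The operator $\cD^\alpha$ is a positive majorant of the Riesz fractional gradient
\begin{equation}\label{eq:fracgrad}
\nabla^\alpha f(x)=\mu_{n,\alpha}\int_{\R^n}\frac{(f(x+h)-f(x))\,h}{|h|^{n+\alpha+1}}\,dh,
\qquad
\mu_{n,\alpha}=\frac{2^\alpha\,\Gamma(\frac{n+\alpha+1}2)}{\pi^{n/2}\,\Gamma(\frac{1-\alpha}2)},
\end{equation}
which equals $I_{1-\alpha}\nabla f$ for $f\in C_c^\infty(\R^n)$; see \cite{CS}. This paper asks the question of \cite{JS} for the vector fields $I_\beta\nabla f$ themselves. In dimension $n\ge2$, they satisfy two basic estimates. The first is the endpoint Hardy--Littlewood--Sobolev inequality of Schikorra, Spector and Van Schaftingen \cite{SSVS},
\begin{equation}\label{eq:HLS}
\|I_\beta\nabla f\|_{L^{n/(n-\beta)}}\le H\,\|\nabla f\|_{L^1}.
\end{equation}
The second is the endpoint Stein--Weiss inequality
\begin{equation}\label{eq:SW}
\int_{\R^n}\frac{|I_\beta\nabla f|}{|x|^{b}}\,dx
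\le S\int_{\R^n}\frac{|\nabla f|}{|x|^{a}}\,dx,
\qquad \beta=b-a,
\end{equation}
which we consider for $-1<a<b<n-1$. For $a>0$, it is a pointwise bound of $I_{n-b}(|I_\beta\nabla f|)$ by $I_{n-a}(|\nabla f|)$, and it follows from the semigroup property. For $a=0$, it is a Hardy inequality that follows from Spector's Lorentz refinement of \eqref{eq:HLS} in \cite{SpectorOpt}. For $-1<a\le0$, it is a case of the theorem of De N\'apoli and Picon \cite{DP}.

Inequality \eqref{eq:HLS}, and inequality \eqref{eq:SW} with $a\le0$, are false if $\nabla f$ is replaced by an arbitrary vector field. Their constants therefore measure the cancellation forced by the gradient structure. The classical sharp inequalities of Lieb \cite{Lieb} and Herbst \cite{Herbst} involve no such cancellation. Sharp Hardy inequalities under differential constraints are known in $L^2$ \cite{CM,HT}, where orthogonal expansions are available. Outside the case $\beta=n/2$ of \eqref{eq:HLS}, to which Plancherel's theorem applies, we know of no earlier determination of the optimal constants in \eqref{eq:HLS} or \eqref{eq:SW}.

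We start with \eqref{eq:SW}. Let $S^*_{a,b}$ be its optimal constant on $C_c^\infty(\R^n)$, and set
\begin{equation}\label{eq:Srad}
\Srad_{a,b}=2^{a-b}\,
\frac{\Gamma(\frac{a+1}2)\,\Gamma(\frac{n+1-b}2)}{\Gamma(\frac{b+1}2)\,\Gamma(\frac{n+1-a}2)}.
\end{equation}
By Lemma~\ref{lem:radial} below, this is the optimal constant among radial functions. We write $\nabla^\top f(x)$ for the component of $\nabla f(x)$ orthogonal to $x$. Quotients with denominator $|\nabla f|$ are set to zero where $\nabla f=0$.

\begin{theorem}\label{thm:SW}
Let $n\ge5$, $-1<a<b$, and $a+b\le n-5$. Then $S^*_{a,b}=\Srad_{a,b}$. More precisely, there is $c=c(n,a,b)>0$ such that, for every $f\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:SWrem}
\int_{\R^n}\frac{|I_{b-a}\nabla f|}{|x|^{b}}\,dx
\le \Srad_{a,b}\int_{\R^n}
\left(|\nabla f|-c\,\frac{|\nabla^\top f|^2}{|\nabla f|}\right)\frac{dx}{|x|^a}.
\end{equation}
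Equality holds in \eqref{eq:SW} with $S=\Srad_{a,b}$ if and only if $f(x)=F(|x|)$ with $F$ monotone.
\end{theorem}

A restriction on $a+b$ is necessary, and the bound $n-5$ cannot be raised by more than three.

\begin{theorem}\label{thm:break}
Let $n\ge2$, $-1<a<b<n-1$, and $a+b>n-2$. Then $S^*_{a,b}>\Srad_{a,b}$.
\end{theorem}

In the Hardy case, the gap between the two regimes closes as the dimension grows.

\begin{corollary}\label{cor:Hardy}
There is an absolute constant $C_0$ with the following property. If $n\ge6$ and
\[
0<\beta\le\max\Bigl\{n-5,\;n-2-C_0\frac{\log n}{n}\Bigr\},
\]
then, for every $f\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:Hardy}
\int_{\R^n}\frac{|I_\beta\nabla f|}{|x|^\beta}\,dx
\le\frac{\sqrt\pi\;\Gamma(\frac{n+1-\beta}2)}{2^\beta\,\Gamma(\frac{\beta+1}2)\,\Gamma(\frac{n+1}2)}
\int_{\R^n}|\nabla f|\,dx,
\end{equation}
with equality exactly when $f$ is a monotone function of $|x|$. For $n-2<\beta<n-1$, inequality \eqref{eq:Hardy} is false.
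\end{corollary}

Next we consider \eqref{eq:HLS}. We denote by $B_R$ the ball of radius $R$ centered at the origin, and by $P(E)$ the perimeter of a set $E$.

\begin{theorem}\label{thm:HLS}
Let $n\ge4$ and $2\le\beta\le n/2$. For every $f\in BV(\R^n)$,
\begin{equation}\label{eq:HLSsharp}
\|I_\beta Df\|_{L^{n/(n-\beta)}}\le H_{n,\beta}\,|Df|(\R^n),
\qquad
H_{n,\beta}=\frac{\|\nabla I_\beta\one_{B_1}\|_{L^{n/(n-\beta)}}}{|\Sp|}.
\end{equation}
Equality holds if and only if $f$ is a multiple of the indicator function of a ball.
\end{theorem}

For example, $H_{n,2}=\frac1n\,|\Sp|^{-2/n}\bigl(\frac{n-2}{n-1}\bigr)^{(n-2)/n}$.

Our last theorem compares $\nabla^\alpha$ with its majorant, in every dimension and for every order. By \eqref{eq:fracgrad}, $\|\nabla^\alpha f\|_{L^1}\le\mu_{n,\alpha}\|\cD^\alpha f\|_{L^1}$. This is the embedding of $W^{\alpha,1}$ into the space $BV^\alpha$ of Comi and Stefani \cite{CS}. Its optimal form is as follows.

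\begin{theorem}\label{thm:BBM}
Let $n\ge2$ and $0<\alpha<1$. For every $f\in W^{\alpha,1}(\R^n)$,
\begin{equation}\label{eq:BBMsharp}
K_n\|\nabla^\alpha f\|_{L^1}\le\kappa_\alpha\|\cD^\alpha f\|_{L^1},
\qquad
\kappa_\alpha=\frac{4^\alpha\,\Gamma(1+\frac\alpha2)}{\sqrt\pi\;\Gamma(\frac{1-\alpha}2)}.
\end{equation}
Equality holds if and only if $f(x)=F(|x-x_0|)$ almost everywhere, for some $x_0\in\R^n$ and some monotone $F$.
\end{theorem}

The constant $\kappa_\alpha$ does not depend on $n$, whereas $K_n\mu_{n,\alpha}$ grows like $n^{\alpha/2}$. Moreover, $\kappa_\alpha/(1-\alpha)\to1$ as $\alpha\to1^-$. Thus \eqref{eq:BBM} is the limit of an inequality that is sharp at every order. Theorem~\ref{thm:BBM} also settles the analogue for $\nabla^\alpha$ of Maz'ya's problem \cite[Problem~1]{Mazya}, whose original form was recently solved in \cite{FIL}.

\begin{corollary}\label{cor:Mazya}
Let $n\ge2$ and $0<\alpha<1$. If $0<|E|<\infty$ and $P(E)=P(B_R)$, then
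\[
\|\nabla^\alpha\one_E\|_{L^1}
\le\frac{2^{\alpha-1}\,\Gamma(\frac\alpha2)\,\Gamma(\frac{n+1}2)}{\sqrt\pi\;\Gamma(\frac{n+2-\alpha}2)}\,
R^{1-\alpha}P(E).
\]
Equality holds if and only if $E$ is a ball, up to a null set.
\end{corollary}

Let us describe the proofs. For a radial solution $u$ of the heat equation, the derivative $\partial_ru$ solves the heat equation with the absorbing potential $(n-1)/r^2$. This absorption is the cancellation behind $\Srad_{a,b}$. To prove Theorem~\ref{thm:SW}, we must recover it for arbitrary $u$. We let $|\nabla f|$ evolve with the same absorption, call the result $\Psi$, and use $2|\nabla u|\le\Psi+|\nabla u|^2/\Psi$. The spherical means of the radial and angular parts of the last term turn out to satisfy a closed linear system of differential inequalities, whose adjoint can be solved explicitly. Quotients of this kind are familiar from the Bakry--\'Emery calculus \cite{BGL}.

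Theorem~\ref{thm:break} comes from translating a radial extremizer. It is an instability in the first spherical harmonic, as in the Caffarelli--Kohn--Nirenberg inequalities \cite{CW}. Theorem~\ref{thm:HLS} is a short consequence of two classical results, Talenti's gradient comparison and the Riesz rearrangement inequality.

For Theorem~\ref{thm:BBM}, we pair the points in \eqref{eq:fracgrad} by reflections. This is an $L^1$ version of the reflection method for Lipschitz bounds \cite{LR,AC}. The equality case uses the description of radial monotonicity by polarization, in the spirit of \cite{BS}.

Section~\ref{sec2} treats radial functions and proves Theorem~\ref{thm:break}. Section~\ref{sec3} proves Theorem~\ref{thm:SW} and Corollary~\ref{cor:Hardy}. Theorem~\ref{thm:HLS} is proved in Section~\ref{sec4}, and Theorem~\ref{thm:BBM} and Corollary~\ref{cor:Mazya} in Section~\ref{sec5}. Section~\ref{sec6} gives an application of Theorem~\ref{thm:BBM} and lists the parameter ranges that we do not settle.

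\section{The radial constant and symmetry breaking}\label{sec2}

In this section we compute the radial constant and prove Theorem~\ref{thm:break}. We write $r=|x|$ and $\omega=x/r$, and we identify functions of $r$ with radial functions. Integrals without a stated domain are over $\R^n$. Set
\[
\vartheta=-r\partial_r,\qquad
\lambda(\gamma)=(\gamma+1)(n-1-\gamma),\qquad
\cL_\ell=\partial_r^2+\frac{n-1}r\,\partial_r-\frac{\ell(\ell+n-2)}{r^2}.
\]
Then $\cL_1=-r^{-2}\lambda(\vartheta)$. We shall also use the identities
\begin{equation}\label{eq:shift}
\Srad_{a+2,b+2}=\frac{\lambda(a)}{\lambda(b)}\,\Srad_{a,b},
\qquad
\lambda(b)-\lambda(a)=(b-a)(n-2-a-b).
\end{equation}
In view of \eqref{eq:Riesz}, we define
\[
\cM_\beta W(r)=\frac1{\Gamma(\beta/2)}\int_0^\infty t^{\beta/2-1}W(r,t)\,dt.
\]

For $0<\ell\le1$ and $-\ell<\gamma<n+\ell$, put $p=(\ell+\gamma)/2$, $q=(n+\ell-\gamma)/2$, and
\begin{equation}\label{eq:W}
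W_{\ell,\gamma}(r,t)=\frac{r^\ell}{\Gamma(p)}\int_0^\infty
s^{p-1}(1+4st)^{-\frac n2-\ell}\exp\Bigl(-\frac{sr^2}{1+4st}\Bigr)\,ds.
\end{equation}

\begin{lemma}\label{lem:W}
The function $W=W_{\ell,\gamma}$ has the following properties.
\begin{enumerate}
\item[(i)] It solves $\partial_tW=\cL_\ell W$, and $r^\gamma W$ depends only on $r^2/t$. For $t>0$, the function $r^{-\ell}W$ is smooth and positive in $r^2\in[0,\infty)$.
\item[(ii)] For every $j\ge0$, we have $|\vartheta^jW|\le C_j\min\{r^{-\gamma},r^\ell t^{-p}\}$, and $\vartheta^jW\to\gamma^jr^{-\gamma}$ as $t\to0^+$.
\item[(iii)] For $0<\beta<\ell+\gamma$,
\[
\cM_\beta W=2^{-\beta}\,\frac{\Gamma(p-\beta/2)\,\Gamma(q)}{\Gamma(p)\,\Gamma(q+\beta/2)}\;r^{\beta-\gamma}.
\]
In particular, $\cM_{b-a}W_{1,b}=\Srad_{a,b}\,r^{-a}$ for $-1<a<b<n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $r^{-\ell}\cL_\ell r^\ell$ is the radial Laplacian in dimension $n+2\ell$, and the integrand in \eqref{eq:W} is a Gaussian solution of the corresponding heat equation. The substitution $\tau=s/(1+4st)$ gives
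\begin{equation}\label{eq:W2}
W(r,t)=\frac{r^\ell}{\Gamma(p)}\int_0^{1/(4t)}\tau^{p-1}(1-4\tau t)^{q-1}e^{-\tau r^2}\,d\tau.
\end{equation}
These two facts prove (i).

Applying $\vartheta^j$ multiplies the integrand in \eqref{eq:W2} by a polynomial in $\tau r^2$. On $\tau<1/(8t)$, the factor $(1-4\tau t)^{q-1}$ is bounded and tends to $1$ as $t\to0^+$. This part of the integral satisfies the bound in (ii), and it tends to $\vartheta^jr^{-\gamma}$ by dominated convergence. The remaining part is at most
\[
Cr^\ell t^{-p}e^{-r^2/(16t)}=Cr^{-\gamma}(r^2/t)^pe^{-r^2/(16t)}.
\]
This proves (ii). For (iii), integrate \eqref{eq:W2} first in $t$, which gives a beta integral, and then in $\tau$.
\end{proof}

\begin{lemma}\label{lem:radial}
Let $-1<a<b<n+1$ and $\beta=b-a<n$. For every radial $f\in C_c^\infty(\R^n)$,
\[
\int r^{-b}|I_\beta\nabla f|\,dx\le\Srad_{a,b}\int r^{-a}|\nabla f|\,dx<\infty.
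\]
Equality holds if and only if $f$ is a monotone function of $r$.
\end{lemma}

\begin{proof}
The right-hand side is finite because $|\nabla f|\le Cr$. For a function $\phi$ of $r$, we have $e^{t\Delta}(\phi\,\omega)=(T_t\phi)\,\omega$, where $T_t\phi(r)=\int_0^\infty k_t(r,\rho)\phi(\rho)\rho^{n-1}\,d\rho$ and
\[
k_t(r,\rho)=(4\pi t)^{-n/2}e^{-(r^2+\rho^2)/(4t)}
\int_{\Sp}\theta_1\sinh\Bigl(\frac{r\rho\,\theta_1}{2t}\Bigr)\,d\sigma(\theta).
\]
This kernel is symmetric and strictly positive. Differentiating a Gaussian shows that
\[
T_t(re^{-sr^2})=r(1+4st)^{-n/2-1}e^{-sr^2/(1+4st)}.
\]
Hence $T_t(r^{-b})=W_{1,b}(\cdot,t)$. By \eqref{eq:Riesz} and Tonelli's theorem,
\[
\int r^{-b}|I_\beta\nabla f|\,dx
\le\int r^{-b}\,\cM_\beta\bigl(T_t|\partial_rf|\bigr)\,dx
=\int(\cM_\beta W_{1,b})\,|\partial_rf|\,dx.
\]
Equality holds exactly when $\partial_rf$ does not change sign. Lemma~\ref{lem:W}(iii) completes the proof.
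\end{proof}

\subsection*{Proof of Theorem~\ref{thm:break}}

\begin{proof}
Let $\gamma<n-1$. Suppose that $0\le g\le Cr$ and $\int r^{-\gamma}g\,dx<\infty$. We claim that, as $\rho\to0^+$, the mean of $\int|x-v|^{-\gamma}g(x)\,dx$ over $|v|=\rho$ equals
\begin{equation}\label{eq:expand}
\int r^{-\gamma}g\,dx+\frac{\rho^2}{2n}\bigl(n-1-\lambda(\gamma)\bigr)\int r^{-\gamma-2}g\,dx+o(\rho^2).
\end{equation}
Indeed, the region $r<2\rho$ contributes $O(\rho^{n+1-\gamma})=o(\rho^2)$ to each term. For $r\ge2\rho$, the mean of $|x-v|^{-\gamma}$ differs from $r^{-\gamma}$ by at most $C\rho^2r^{-\gamma-2}$. After division by $\rho^2$, this difference tends to
\[
\frac1{2n}\Delta r^{-\gamma}=\frac{n-1-\lambda(\gamma)}{2n}\,r^{-\gamma-2}.
\]
The claim follows by dominated convergence.

Fix a nonzero radially nonincreasing $f\in C_c^\infty(\R^n)$, and set
\[
\Phi(v)=\int|x-v|^{-b}|I_\beta\nabla f|\,dx-\Srad_{a,b}\int|x-v|^{-a}|\nabla f|\,dx.
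\]
The fields $\nabla f$ and $I_\beta\nabla f$ are Lipschitz and vanish at the origin, so \eqref{eq:expand} applies to both terms. We use the equality case of Lemma~\ref{lem:radial} for $(a,b)$ and $(a+2,b+2)$, together with \eqref{eq:shift}. The mean of $\Phi$ over $|v|=\rho$ is then
\[
\frac{(n-1)\rho^2}{2n}\,\Srad_{a,b}\Bigl(\frac{\lambda(a)}{\lambda(b)}-1\Bigr)
\int r^{-a-2}|\nabla f|\,dx+o(\rho^2).
\]
Since $a+b>n-2$, we have $\lambda(a)>\lambda(b)>0$. Thus $\Phi(v)>0$ for some $v$, and $f(\cdot+v)$ violates \eqref{eq:SW} with $S=\Srad_{a,b}$.
\end{proof}

\section{The sharp constant $S^*_{a,b}$}\label{sec3}

Here we prove Theorem~\ref{thm:SW} and Corollary~\ref{cor:Hardy}, after five lemmas. In the whole section,
\[
n\ge5,\qquad -1<a<b<n-2,\qquad \beta=b-a.
\]
Let $\ell\in(0,1)$ be the solution of $\ell(\ell+n-2)=n-3$, and put $\varepsilon=1-\ell$. Then
\begin{equation}\label{eq:ell}
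\cL_\ell=-r^{-2}\bigl(\lambda(\vartheta)-2\bigr),\qquad
\varepsilon(n-\varepsilon)=2,\qquad 0<\varepsilon<\tfrac12.
\end{equation}
We denote by $\nabla_S$ and $\Delta_S$ the gradient and Laplacian in $\omega\in\Sp$, so that $\nabla^\top=r^{-1}\nabla_S$.

\begin{lemma}\label{lem:system}
Let $u$ be a solution of the heat equation, and let $\Psi>0$ be a smooth function with
\[
(\partial_t-\Delta)\Psi\ge-\frac{n-1}{r^2}\,\Psi .
\]
Let $X(r,t)$ and $Y(r,t)$ be the means of $(\partial_ru)^2/\Psi$ and $|\nabla_Su|^2/\Psi$ over $|x|=r$. Then, for $r>0$,
\begin{equation}\label{eq:system}
\partial_tX\le\cL_1X+2r^{-4}Y,\qquad \partial_tY\le\cL_\ell Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a smooth scalar or vector function, and put $V=v/\Psi$. Direct differentiation gives
\[
(\partial_t-\Delta)\frac{|v|^2}{\Psi}
=2V\cdot(\partial_t-\Delta)v-|V|^2(\partial_t-\Delta)\Psi-2\Psi|\nabla V|^2.
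\]
Hence
\begin{equation}\label{eq:quot}
(\partial_t-\Delta)\frac{|v|^2}{\Psi}
\le2V\cdot(\partial_t-\Delta)v+\frac{n-1}{r^2}\,\frac{|v|^2}{\Psi}-2\Psi|\nabla V|^2.
\end{equation}

First take $v=\partial_ru$. Differentiating the heat equation in polar coordinates, we find
\[
(\partial_t-\Delta)v=-\frac{n-1}{r^2}\,v-\frac2{r^3}\,\Delta_Su.
\]
Therefore \eqref{eq:quot} gives
\[
\Bigl(\partial_t-\Delta+\frac{n-1}{r^2}\Bigr)\frac{v^2}\Psi
\le-\frac4{r^3}\,V\Delta_Su-\frac{2\Psi}{r^2}\,|\nabla_SV|^2.
\]
We average over the sphere, integrate the first term on the right by parts, and use
\[
\frac4{r^3}\,\nabla_SV\cdot\nabla_Su-\frac{2\Psi}{r^2}\,|\nabla_SV|^2
\le\frac2{r^4}\,\frac{|\nabla_Su|^2}{\Psi}.
\]
This proves the first inequality in \eqref{eq:system}.

Next take $v=x\wedge\nabla u=\omega\wedge\nabla_Su$, with components $x_i\partial_ju-x_j\partial_iu$ for $i<j$. Then $|v|=|\nabla_Su|$. Since rotations commute with $\Delta$, we have $(\partial_t-\Delta)v=0$. Write $V=\omega\wedge z$, where $z=\nabla_Su/\Psi$ is orthogonal to $\omega$. If $e_1,\dots,e_{n-1}$ is an orthonormal basis of $\omega^\perp$, then
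\[
\partial_{e_i}V=r^{-1}e_i\wedge z+\omega\wedge\partial_{e_i}z.
\]
The two terms are orthogonal, because $e_i$ and $z$ are both orthogonal to $\omega$. Hence
\[
|\nabla V|^2\ge\frac1{r^2}\sum_{i=1}^{n-1}|e_i\wedge z|^2=\frac{n-2}{r^2}\,|V|^2.
\]
Now \eqref{eq:quot} gives $(\partial_t-\Delta)(|v|^2/\Psi)\le-(n-3)r^{-2}|v|^2/\Psi$. Averaging over the sphere proves the second inequality.
\end{proof}

We now solve the system adjoint to \eqref{eq:system}. Define
\begin{gather*}
\Pi(\gamma)=-\frac{2\gamma(n-1-\gamma)+n-3}{n^2-9},\\
\cA=W_{1,b},\qquad
\cB=r^{-2}\,\Pi(\vartheta)\cA+\bigl(1-\Pi(b)\bigr)W_{\ell,b+2}.
\end{gather*}

\begin{lemma}\label{lem:adjoint}
The functions $\cA$ and $\cB$ are positive and satisfy
\begin{equation}\label{eq:adjoint}
\partial_t\cA=\cL_1\cA,\qquad \partial_t\cB=\cL_\ell\cB+2r^{-4}\cA.
\end{equation}
As $t\to0^+$, they tend to $r^{-b}$ and $r^{-b-2}$, respectively. Moreover, $|\vartheta^j\cA|+r^2|\vartheta^j\cB|\le C_jr^{-b}$ for all $t>0$ and $j\ge0$.
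\end{lemma}

\begin{proof}
The bounds, the limits and the assertions about $\cA$ follow from Lemma~\ref{lem:W}. The polynomial $\Pi$ satisfies
\begin{equation}\label{eq:poly}
\bigl(\lambda(\gamma+2)-2\bigr)\Pi(\gamma)-\lambda(\gamma)\Pi(\gamma+2)=2.
\end{equation}
Indeed, the terms of degrees four and three cancel, and the identity holds at $\gamma=-1$, $0$ and $n-1$. Since $\vartheta\circ r^{-2}=r^{-2}(\vartheta+2)$, equations \eqref{eq:ell} and \eqref{eq:poly} give
\[
(\partial_t-\cL_\ell)\bigl(r^{-2}\Pi(\vartheta)\cA\bigr)
=r^{-4}\Bigl[\bigl(\lambda(\vartheta+2)-2\bigr)\Pi(\vartheta)-\Pi(\vartheta+2)\lambda(\vartheta)\Bigr]\cA
=2r^{-4}\cA.
\]
This proves the equation for $\cB$.

To see that $\cB>0$, put $W=W_{\ell,b+2}$ and $h=\cB/W$. The function $h$ depends only on $r^2/t$, and it tends to $1$ as $r^2/t\to\infty$. As $r\to0$ with $t$ fixed, we have $\cA\asymp r$, $W\asymp r^\ell$ and $\Pi(\vartheta)\cA/\cA\to\Pi(-1)=1/(n-3)$. Hence $h\to+\infty$. If $h\le1$ somewhere, then $h$ attains its minimum, and at that point $\partial_th=\partial_rh=0\le\partial_r^2h$. This contradicts
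\[
\partial_th-\partial_r^2h-\Bigl(\frac{n-1}r+\frac{2\partial_rW}{W}\Bigr)\partial_rh=\frac{2\cA}{r^4W}>0.
\]
Thus $\cB>W>0$.
\end{proof}

\begin{lemma}\label{lem:heat}
For every $f\in C_c^\infty(\R^n)$ and $T>0$,
\begin{equation}\label{eq:heat}
\int r^{-b}|\nabla e^{T\Delta}f|\,dx
\le\int\cA(r,T)\,|\nabla f|\,dx
+\frac12\int\bigl(r^2\cB-\cA\bigr)(r,T)\,\frac{|\nabla^\top f|^2}{|\nabla f|}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=e^{t\Delta}f$ and $\delta>0$. Let $\psi$ be the bounded solution of
\[
\partial_t\psi=\Delta\psi-\frac{n-1}{r^2+\delta^2}\,\psi,
\qquad
\psi(\cdot,0)=\sqrt{|\nabla f|^2+\delta^2}-\delta\in C_c^\infty(\R^n).
\]
Then $0\le\psi\le e^{t\Delta}|\nabla f|$. Both $u$ and $\psi$ are Schwartz functions of $x$ that depend smoothly on $t\in[0,T]$. Lemma~\ref{lem:system} applies with $\Psi=\psi+\delta$. The resulting functions $X$ and $r^{-2}Y$ are smooth on $[0,\infty)\times[0,T]$ and decay rapidly in $r$, with all their derivatives. Consider
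\[
J(t)=\int\bigl[\cA(r,T-t)X(r,t)+\cB(r,T-t)Y(r,t)\bigr]\,dx.
\]
By Lemma~\ref{lem:adjoint}, every integrand arising in $J'(t)$ is $O(r^{-b-2})$ near the origin, uniformly in $t$. The boundary terms produced there by integration by parts are $O(r^{n-2-b})$. Since $b<n-2$, we may differentiate under the integral sign and use the symmetry of $\cL_1$ and $\cL_\ell$. As $\cA,\cB>0$, relations \eqref{eq:system} and \eqref{eq:adjoint} give $J'\le0$. Since $\Psi(\cdot,0)\ge|\nabla f|$, we obtain
\begin{equation}\label{eq:J}
\int r^{-b}\,\frac{|\nabla u(x,T)|^2}{\Psi(x,T)}\,dx=J(T)\le J(0)
\le\int\frac{\cA(r,T)(\partial_rf)^2+r^2\cB(r,T)|\nabla^\top f|^2}{|\nabla f|}\,dx.
\end{equation}

In the same way,
\[
\frac d{dt}\int\cA(r,T-t)\,\psi\,dx
=(n-1)\int\Bigl(\frac1{r^2}-\frac1{r^2+\delta^2}\Bigr)\cA(r,T-t)\,\psi\,dx.
\]
The last integrand is at most $Cr^{-b-2}e^{t\Delta}|\nabla f|$ and tends to zero as $\delta\to0$. By dominated convergence,
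\begin{equation}\label{eq:psi}
\int r^{-b}\psi(x,T)\,dx\le\int\cA(r,T)\,|\nabla f|\,dx+o(1)
\qquad(\delta\to0).
\end{equation}

Finally, multiply the inequality $2|\nabla u|\le\psi+\delta+|\nabla u|^2/\Psi$ at time $T$ by $r^{-b}$ and integrate over $B_R$. Use \eqref{eq:J} and \eqref{eq:psi}, let $\delta\to0$, and then let $R\to\infty$. Since $(\partial_rf)^2=|\nabla f|^2-|\nabla^\top f|^2$, this gives \eqref{eq:heat}.
\end{proof}

The weight $r^2\cB-\cA$ need not be negative, but only its integral in time matters. For $-1<\gamma<n-2$, set
\begin{gather*}
Q(\gamma)=(n^2-9)\bigl(1-\Pi(\gamma)\bigr)=(n-3)(n+4)+2\gamma(n-1-\gamma),\\
G(\gamma)=\frac{\Gamma(\frac{\gamma+3-\varepsilon}2)\,\Gamma(\frac{n-1-\gamma}2)}
{\Gamma(\frac{\gamma+3}2)\,\Gamma(\frac{n-1-\gamma-\varepsilon}2)},
\qquad
\Theta(\gamma)=\frac{\lambda(\gamma)\,G(\gamma)}{Q(\gamma)}.
\end{gather*}
These functions are positive, since $Q(\gamma)>Q(-1)=n^2-n-12>0$.

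\begin{lemma}\label{lem:criterion}
If $\Theta(a)<\Theta(b)$, then all conclusions of Theorem~\ref{thm:SW} hold, with
\[
c=\frac{Q(a)}{2(n^2-9)}\Bigl(1-\frac{\Theta(a)}{\Theta(b)}\Bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}(iii) and \eqref{eq:shift},
\[
\cM_\beta\cA=\Srad_{a,b}\,r^{-a},\qquad
\cM_\beta W_{\ell,b+2}=\Srad_{a,b}\,\frac{\lambda(a)G(a)}{\lambda(b)G(b)}\,r^{-a-2}.
\]
By Lemma~\ref{lem:W}(ii), we may interchange $\cM_\beta$ and $\Pi(\vartheta)$. Therefore
\[
\cM_\beta(r^2\cB-\cA)
=\Srad_{a,b}\Bigl[\Pi(a)-1+\bigl(1-\Pi(b)\bigr)\frac{\lambda(a)G(a)}{\lambda(b)G(b)}\Bigr]r^{-a}
=-2c\,\Srad_{a,b}\,r^{-a}.
\]
Multiply \eqref{eq:heat} by $T^{\beta/2-1}/\Gamma(\beta/2)$ and integrate over $T>0$. By \eqref{eq:Riesz}, this gives \eqref{eq:SWrem}.

If equality holds in \eqref{eq:SW} with $S=\Srad_{a,b}$, then \eqref{eq:SWrem} forces $\nabla^\top f=0$, so $f$ is radial. The remaining assertions follow from Lemma~\ref{lem:radial}.
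\end{proof}

\begin{lemma}\label{lem:Theta}
If $a+b\le n-5$, then $\Theta(a)<\Theta(b)$.
\end{lemma}

\begin{proof}
We first estimate $G$. By \eqref{eq:ell},
\[
N(\gamma):=(\gamma+2-\varepsilon)(n-2-\gamma-\varepsilon)=(\gamma+2)(n-2-\gamma)-2.
\]
Let $\gamma\in[a,b]\subset(-1,n-4)$. Then both factors in the definition of $N(\gamma)$ are positive, and
\[
N(\gamma)-N(a)=(\gamma-a)(n-4-a-\gamma)\ge0.
\]
For $y>1/2$ we have $(\log\Gamma)''(y)=\sum_{k\ge0}(y+k)^{-2}<(y-\frac12)^{-1}$. Hence
\[
-(\log G)'(\gamma)
<\frac\varepsilon2\Bigl(\frac1{\gamma+2-\varepsilon}+\frac1{n-2-\gamma-\varepsilon}\Bigr)
=\frac{\varepsilon(n-2\varepsilon)}{2N(\gamma)}<\frac1{N(a)}.
\]
Integration over $[a,b]$ gives
\begin{equation}\label{eq:G}
\log\frac{G(a)}{G(b)}<\frac\beta{N(a)}.
\end{equation}

Now put $d=n-2-a-b\ge3$, $L=\lambda(a)$, and $M=n^2-12-\beta-d$. Since $\beta+d=n-2-2a<n$, both $M$ and $n^2-13-\beta$ are positive. The definitions give
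\begin{gather*}
4L=n^2-(\beta+d)^2,\qquad \lambda(b)=L+\beta d,\qquad N(a)=L+\beta+d-3,\\
Q(a)=M+2L,\qquad Q(b)=M+2\beta+2\lambda(b).
\end{gather*}
Using $\log y\ge1-1/y$, we get
\begin{equation}\label{eq:lamQ}
\log\frac{\lambda(b)Q(a)}{\lambda(a)Q(b)}\ge\frac{\beta\,(dM-2L)}{(L+\beta d)(M+2L)}.
\end{equation}
On the other hand,
\begin{align*}
&(dM-2L)N(a)-(L+\beta d)(M+2L)\\
&\qquad=d(d-3)M+L\bigl[(d-1)M-4L-2(\beta+d-3)-2\beta d\bigr]\\
&\qquad=d(d-3)M+L\bigl[n^2-25+(\beta-2)^2+(d-3)(n^2-13-\beta)\bigr]\ge0.
\end{align*}
So the right-hand side of \eqref{eq:lamQ} is at least $\beta/N(a)$. Together with \eqref{eq:G}, this proves the lemma.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:SW}}

\begin{proof}
The hypotheses imply $b<n-4$. The theorem follows from Lemmas~\ref{lem:criterion} and~\ref{lem:Theta}.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:Hardy}}

\begin{proof}
The constant in \eqref{eq:Hardy} is $\Srad_{0,\beta}$. The case $\beta\le n-5$ is contained in Theorem~\ref{thm:SW}, and the last assertion in Theorem~\ref{thm:break}. It remains to consider $\beta=n-2-\eta$ with $0<\eta\le3$. Uniformly in such $\eta$,
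\[
\frac{\lambda(0)}{\lambda(\beta)}=\frac{1+O(1/n)}{1+\eta},
\qquad
\frac{Q(\beta)}{Q(0)}=1+O(1/n).
\]
All arguments of $\Gamma$ in $G(0)$ and $G(\beta)$ lie in $[1/4,n]$, where $|(\log\Gamma)'|\le C\log n$. Since $\varepsilon\le3/n$, both $\log G(0)$ and $\log G(\beta)$ are $O(n^{-1}\log n)$. Therefore
\[
\frac{\Theta(0)}{\Theta(\beta)}<\frac{1+C_0n^{-1}\log n}{1+\eta}
\]
with an absolute constant $C_0$. Lemma~\ref{lem:criterion} applies whenever $\eta\ge C_0n^{-1}\log n$.
\end{proof}

\section{The endpoint Hardy--Littlewood--Sobolev inequality}\label{sec4}

This section contains the proof of Theorem~\ref{thm:HLS}. We assume $2\le\beta\le n/2$, so that $p=n/(n-\beta)\in(1,2]$. A star denotes symmetric decreasing rearrangement. We use the following theorem of Talenti \cite{Talenti}: if $0\le g\in L^\infty(B_R)$, and $u,v\in H^1_0(B_R)$ solve $-\Delta u=g$ and $-\Delta v=g^*$, then
\begin{equation}\label{eq:Talenti}
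\int_{B_R}|\nabla u|^p\,dx\le\int_{B_R}|\nabla v|^p\,dx
\qquad(0<p\le2).
\end{equation}

\begin{lemma}\label{lem:sets}
If $|E|<\infty$, then $\|\nabla I_\beta\one_E\|_{L^p}\le H_{n,\beta}P(E^*)$.
\end{lemma}

\begin{proof}
Let $g=I_{\beta-2}\one_E$, where $I_0$ is the identity, and let $u=I_\beta\one_E=I_2g$. Both functions are bounded and nonnegative. Let $u_R,v_R\in H^1_0(B_R)$ be the solutions with data $g\one_{B_R}$ and $(g\one_{B_R})^*$. The Green functions of $B_R$ increase to the Newtonian kernel. Hence the harmonic functions $u-u_R$ decrease to zero, and $\nabla u_R\to\nabla u$ pointwise.

By the Riesz rearrangement inequality \cite[Theorem~3.7]{LL},
\[
\int_Ag\,dx\le\int_{A^*}I_{\beta-2}\one_{E^*}\,dx
\]
for every set $A$ of finite measure. For $\beta=2$ this is immediate. The divergence theorem now gives, for $|x|=r<R$,
\[
|\nabla v_R(x)|=\frac1{P(B_r)}\int_{B_r}(g\one_{B_R})^*\,dy
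\le\frac1{P(B_r)}\int_{B_r}I_{\beta-2}\one_{E^*}\,dy
=|\nabla I_\beta\one_{E^*}(x)|.
\]
By \eqref{eq:Talenti} and Fatou's lemma, $\|\nabla u\|_{L^p}\le\|\nabla I_\beta\one_{E^*}\|_{L^p}$. The last quantity equals $H_{n,\beta}P(E^*)$ by scaling.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:HLS}}

\begin{proof}
Put $E_t=\{f>t\}$ for $t>0$ and $E_t=\{f<t\}$ for $t<0$. Then $Df=\int_\R\operatorname{sgn}(t)\,D\one_{E_t}\,dt$. Minkowski's inequality, Lemma~\ref{lem:sets}, the isoperimetric inequality and the coarea formula give
\[
\|I_\beta Df\|_{L^p}\le\int_\R\|I_\beta D\one_{E_t}\|_{L^p}\,dt
\le H_{n,\beta}\int_\R P(E_t^*)\,dt
\le H_{n,\beta}\,|Df|(\R^n).
\]
Multiples of indicator functions of balls give equality.

Conversely, suppose that $f\ne0$ gives equality. Then almost every $E_t$ is a ball or a null set. Since $L^p$ is strictly convex, $I_\beta D\one_{E_t}$ is a multiple of $I_\beta Df$ for almost every $t$. Choose such a $t$ for which $E_t$ is a ball. Taking Fourier transforms shows that $f$ is a multiple of $\one_{E_t}$.
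\end{proof}

\section{A non-asymptotic Bourgain--Brezis--Mironescu inequality}\label{sec5}

We now prove Theorem~\ref{thm:BBM} and Corollary~\ref{cor:Mazya}. For an open half-space $\mathsf H$, let $\mathsf R_{\mathsf H}$ be the reflection in its boundary. The equality case rests on the following lemma.

\begin{lemma}\label{lem:polar}
A function $f\in L^1(\R^n)$ is radially monotone about some point if and only if, for every $\mathsf H$, the function $f-f\circ\mathsf R_{\mathsf H}$ has constant sign almost everywhere on $\mathsf H$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds and that $f\ne0$. Let $p_t$ be the heat kernel and $u_t=p_t*f$. For $x\in\mathsf H$,
\begin{equation}\label{eq:odd}
u_t(x)-u_t(\mathsf R_{\mathsf H}x)
=\int_{\mathsf H}\bigl[p_t(x-y)-p_t(\mathsf R_{\mathsf H}x-y)\bigr]
\bigl(f(y)-f(\mathsf R_{\mathsf H}y)\bigr)\,dy,
\end{equation}
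and the expression in square brackets is strictly positive.

The function $u_1$ is continuous, is not identically zero, and vanishes at infinity. Replacing $f$ by $-f$ if necessary, we may assume that $u_1$ attains its maximum at some point $x_0$. If $x_0\in\mathsf H$, then \eqref{eq:odd} with $t=1$ and $x=x_0$ shows that $f\ge f\circ\mathsf R_{\mathsf H}$ on $\mathsf H$.

Let $|x-x_0|<|y-x_0|$, and let $\mathsf H$ be the set of points closer to $x$ than to $y$. Then $x_0\in\mathsf H$, so \eqref{eq:odd} gives $u_t(x)\ge u_t(y)$ for every $t>0$. Thus each $u_t$ is a nonincreasing function of $|x-x_0|$. So is its $L^1$ limit $f$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:BBM}}

\begin{proof}
Fix $e\in\Sp$, and let $x$ be a point with $\cD^\alpha f(x)<\infty$. In \eqref{eq:fracgrad}, write $h=z\pm\tau e$ with $z\in e^\perp$ and $\tau>0$. The terms containing $f(x)$ cancel, and we get
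\begin{equation}\label{eq:reflect}
e\cdot\nabla^\alpha f(x)=\mu_{n,\alpha}\int_0^\infty\!\int_{e^\perp}
\frac{\tau\,\bigl[f(x+z+\tau e)-f(x+z-\tau e)\bigr]}{(\tau^2+|z|^2)^{(n+\alpha+1)/2}}\,dz\,d\tau.
\end{equation}
Set $m(h)=\|f(\cdot+h)-f\|_{L^1}$. The $L^1$ norm in $x$ of the bracket in \eqref{eq:reflect} is $m(2\tau e)$, which does not depend on $z$. Moreover,
\[
\int_{e^\perp}\frac{\tau\,dz}{(\tau^2+|z|^2)^{(n+\alpha+1)/2}}
=\frac{\pi^{(n-1)/2}\,\Gamma(1+\frac\alpha2)}{\Gamma(\frac{n+\alpha+1}2)}\;\tau^{-1-\alpha}.
\]
With $s=2\tau$, the triangle inequality therefore gives
\begin{equation}\label{eq:direction}
\int|e\cdot\nabla^\alpha f|\,dx\le\kappa_\alpha\int_0^\infty\frac{m(se)}{s^{1+\alpha}}\,ds.
\end{equation}
Integrate over $e\in\Sp$. The left-hand side becomes $K_n\|\nabla^\alpha f\|_{L^1}$, and the right-hand side becomes $\kappa_\alpha\|\cD^\alpha f\|_{L^1}$. This proves \eqref{eq:BBMsharp}.

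Equality holds if and only if, for almost every $(e,x)$, the bracket in \eqref{eq:reflect} has constant sign as a function of $(z,\tau)$. This means that $f-f\circ\mathsf R_{\mathsf H}$ has constant sign on $\mathsf H=\{y:y\cdot e>\xi\}$ for almost every $(e,\xi)\in\Sp\times\R$. The map $(e,\xi)\mapsto(f-f\circ\mathsf R_{\mathsf H})\one_{\mathsf H}$ is continuous into $L^1$, and the functions of constant sign form a closed subset of $L^1$. So the condition holds for almost every $\mathsf H$ if and only if it holds for every $\mathsf H$. Lemma~\ref{lem:polar} completes the proof.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:Mazya}}

\begin{proof}
Frank, Ivanisvili, Lin, Yang, Yang, Yuan and Zhang \cite[Theorem~1.1]{FIL} proved that, under the hypotheses of the corollary,
\[
\int_E\int_{\R^n\setminus E}\frac{dy\,dx}{|x-y|^{n+\alpha}}
\le\frac{\pi^{(n-1)/2}\,\Gamma(\frac{3-\alpha}2)}{\alpha(1-\alpha)\,\Gamma(\frac{n+2-\alpha}2)}\,(2R)^{1-\alpha}P(E),
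\]
with equality exactly for balls. The left-hand side is $\frac12\|\cD^\alpha\one_E\|_{L^1}$. Multiply by $2\kappa_\alpha/K_n$ and apply Theorem~\ref{thm:BBM}, in which balls also give equality.
\end{proof}

\section{Further remarks}\label{sec6}

\subsection{The lower bound in the limit $\alpha\to1^-$}

Suppose that $f_\alpha\in W^{\alpha,1}(\R^n)$ and $f_\alpha\to f$ in $L^1$ as $\alpha\to1^-$. For $\varphi\in C_c^\infty(\R^n;\R^n)$,
\[
\int\nabla^\alpha f_\alpha\cdot\varphi\,dx=-\int f_\alpha\,I_{1-\alpha}(\operatorname{div}\varphi)\,dx
\longrightarrow-\int f\operatorname{div}\varphi\,dx.
\]
Hence Theorem~\ref{thm:BBM} gives
\[
K_n|Df|(\R^n)\le\liminf_{\alpha\to1^-}\,(1-\alpha)\|\cD^\alpha f_\alpha\|_{L^1}.
\]
This recovers, on the whole space, the lower bound in the $\Gamma$-convergence theorems of Ponce \cite{Ponce} and of Ambrosio, De Philippis and Martinazzi \cite{ADM}.

\subsection{The ranges that are not settled}

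Theorem~\ref{thm:BBM} and Corollary~\ref{cor:Mazya} cover all parameters, but our results on \eqref{eq:HLS} and \eqref{eq:SW} do not.

For \eqref{eq:SW}, we do not determine $S^*_{a,b}$ when $n\le4$ or when $a+b>n-2$. In the strip $n-5<a+b\le n-2$, we determine it only where Lemma~\ref{lem:criterion} applies. That lemma cannot reach the line $a+b=n-2$. Indeed, on this line $\lambda(a)=\lambda(b)$, $G(a)>G(b)$ and $Q(a)<Q(b)$, so that $\Theta(a)>\Theta(b)$. We do not know whether this line is the exact boundary of the region where radial functions are optimal.

For \eqref{eq:HLS}, the condition $\beta\ge2$ makes $I_\beta\one_E$ superharmonic, and the condition $\beta\le n/2$ allows us to use \eqref{eq:Talenti}. We do not know whether balls are extremal for every $0<\beta<n$.

\end{document}
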